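\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\rt}{\operatorname{right}}
\newcommand{\gsum}{\sideset{}{^G}\sum}

\title{An exponential bound for acylindrical splittings\\ of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $C$, every $(\kappa,C)$-acylindrical splitting of the fundamental group of a 2-complex with $n$ simplices is resolved, up to automorphism, by a pattern of weight at most $(\kappa+1)2^{n^{O(1)}}$. Nothing is assumed about torsion or the word problem. It follows that Grushko decompositions of finitely presented groups can be computed from a solution to the word problem, and that elementary splittings can be detected in all groups hyperbolic relative to virtually polycyclic subgroups. In contrast, a presentation and a solution to the word problem do not suffice to decide one-endedness.
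\end{abstract}

\section{Introduction}

By Sela's super accessibility \cite{Sel}, finitely many splittings of a finitely presented group account, up to automorphism, for all its $\kappa$-acylindrical splittings. Touikan \cite{Tou} gave an algorithmic counterpart for one-edged geometric splittings. It requires a group without 2-torsion and a solution to the word problem, and it comes with no complexity bound. Our main result, Theorem \ref{main}, drops all of these restrictions and allows long arcs to have finite stabilizers of bounded order. It also replaces the search by an estimate: one only needs the patterns of singly exponential weight. Here is a first consequence.

\begin{mainthm}\label{grushko}
Given a finite presentation of a group $G$, a solution to its word problem and an integer $C\geq1$, one can decide whether $G$ splits nontrivially over a subgroup of order at most $C$, and find such a splitting if there is one. For fixed $C$ this takes time $2^{n^{O(1)}}$, where $n$ is the length of the presentation and the word problem is used as an oracle. In particular a Grushko decomposition of $G$ can be computed.
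\end{mainthm}

The closest earlier result is the first main theorem of \cite{Tou}, which gives decidability when $C=1$ and $G$ has no 2-torsion. With torsion allowed, Groves and Wilton \cite{GW} decide from the same input whether $G$ is free, and Dahmani and Groves \cite{DG} find splittings over finite groups for certain relatively hyperbolic groups. The integer $C$ cannot be omitted from the input (Proposition \ref{ends}).

Dahmani and Touikan \cite{DT} extended the detection of elementary splittings in \cite{Tou} to virtually torsion-free relatively hyperbolic groups, and asked for an algorithm that works in the presence of torsion. Barrett \cite{Bar} treats hyperbolic groups. Theorem \ref{relhyp} gives such an algorithm whenever the parabolic subgroups are virtually polycyclic.

The estimates of Delzant \cite{Del} and Weidmann \cite{Wei} bound the number of edges of an acylindrical splitting. They do not bound how complicated it is with respect to a given presentation, which is what an algorithm needs.

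\subsection{Outline}

The rest of this section states Theorem \ref{main}, derives the applications, and shows what cannot be improved. The proof is a shortening argument in the sense of Rips and Sela \cite{RS}, carried out without passing to a limit.

In Section \ref{windows} we count the subarcs of a given length in the images of the edges of the complex. The count is convex with bounded slope, so it is affine over a long range of lengths. The tools are borrowed from combinatorics on words: Rauzy graphs, Cassaigne's formula for second differences \cite{Cas}, and the extension graphs of \cite{tree}. Section \ref{periodicity} is a version of Bulitko's lemma that uses only automorphisms; as in \cite{KP}, the bound comes from a small linear system. In Section \ref{bands} an affine range yields a small band complex whose leaves are trees, a substitute for the independent generators of \cite{Gab}. Section \ref{quadratic} deals with surfaces. In Section \ref{shortening} we collapse free faces and find that only surfaces and splittings over finite groups remain, as in the surface and thin cases of \cite{BF}. Both can be shortened.

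\subsection{Patterns and resolutions}

Throughout, $X$ is a finite connected simplicial 2-complex with $n\geq2$ simplices, $\tX$ is its universal cover and $G=\pi_1(X)$. A finite presentation gives such a complex of linear size. We fix a subcomplex $X_0$, possibly empty, and write $\cH$ for the family of stabilizers of the components of its preimage in $\tX$. Any finite family of finitely generated subgroups can be encoded in this way, by attaching mapping cylinders of bouquets. Let $\Aut(G,\cH)$ be the group of automorphisms that restrict to a conjugation on each member of $\cH$.

A \emph{pattern} is a two-sided compact 1-complex $P\subset X$ that misses the vertices, meets each edge in finitely many points, and meets each triangle in disjoint arcs joining distinct sides. Its components are \emph{tracks} and its \emph{weight} is $|P\cap X^{(1)}|$. Up to isotopy, $P$ is determined by its number of points on each edge. Its preimage in $\tX$ is dual to a $G$-tree $T(P)$.

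Trees are simplicial. Actions have no inversions and need not be minimal. A $G$-tree $T$ is \emph{$(\kappa,C)$-acylindrical} if the pointwise stabilizer of each arc of length $\kappa+1$ has order at most $C$. For $C=1$ this is $\kappa$-acylindricity. We write $T^\alpha$ for $T$ with the action precomposed by $\alpha\in\Aut(G)$.

We say that $T'$ \emph{resolves} $T$ if each vertex stabilizer of $T'$ fixes a vertex of $T$ and each edge stabilizer of $T'$ fixes an edge of $T$. Equivalently, some equivariant map $T'\to T$ sends vertices to vertices and edges to nonconstant edge paths. This relation is transitive.

\subsection{The main result}

\begin{mainthm}\label{main}
For every $C$ there is a number $a$, computable from $C$, with the following property. Let $T$ be a $(\kappa,C)$-acylindrical $G$-tree in which the members of $\cH$ are elliptic. Then there are $\alpha\in\Aut(G,\cH)$ and a pattern $P\subset X\setminus X_0$ of weight at most
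\[(\kappa+1)\,2^{n^a}\]
such that $T(P)$ resolves $T^\alpha$. If $G$ has no nontrivial splitting relative to $\cH$ over a group of order at most $C$, then we may also require an equivariant map $T(P)\to T^\alpha$ sending edges to edges.
\end{mainthm}

So an algorithm that lists resolutions of all $(\kappa,C)$-acylindrical splittings need only write down the patterns of this weight. It never consults the word problem.

The main theorem of \cite{Tou} is phrased differently in one respect. It asks for a finite list containing every $\kappa$-acylindrical track up to \emph{equivalence}, that is, up to isomorphism of dual trees twisted by an automorphism. Proposition \ref{example} shows that such a list need not exist, so a general theorem has to be about resolutions. The example uses tracks with a lift that crosses some edge twice. Tracks pulled back from a tree do not do this, so the example has no bearing on the applications in \cite{Tou}. We do not address equivalence for that smaller class of tracks.

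\subsection{Splittings over finite groups}

Suppose that $T$ in Theorem \ref{main} has no global fixed point. Then some element is hyperbolic in $T(P)$, and a track crossed by its axis is by itself dual to a nontrivial splitting. The group of this track fixes an edge of $T^\alpha$.

\begin{proof}[Proof of Theorem \ref{grushko}]
A splitting over a group of order at most $C$ is $(0,C)$-acylindrical. So if a nontrivial one exists, there is one dual to a track of weight at most $2^{n^a}$. There are $2^{n^{O(1)}}$ such tracks. For each, write down generators for its group $F$ and for the groups of its complementary components. With the word problem, list elements of $F$ until the list closes up or has more than $C$ entries. If $|F|\leq C$, the splitting is nontrivial exactly when the track is nonseparating or both sides have a generator outside $F$. This can be checked within the stated time.

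When $C=1$, each free factor is presented by killing the generators of the other, and it inherits a solution to the word problem. We may therefore iterate, and the process stops by Grushko's theorem.
\end{proof}

\subsection{Splittings of relatively hyperbolic groups}

A subgroup of a relatively hyperbolic group is \emph{elementary} if it is parabolic or virtually cyclic (possibly finite).

\begin{mainthm}\label{relhyp}
Let $G$ be hyperbolic relative to virtually polycyclic subgroups $P_1,\dots,P_m$. Given finite presentations of $G$ and of the $P_i$, the inclusions, and a solution to the word problem in $G$, one can decide whether $G$ splits nontrivially over an elementary subgroup relative to the $P_i$.
\end{mainthm}

\begin{proof}
Balls in the cusped graph of \cite{GM} can be constructed from the input. A hyperbolicity constant $\delta\geq1$ for this graph can be computed by \cite[Proposition 2.3]{Dah} and \cite[Theorem 3.24, Proposition 2.23]{GM}; see \cite[\S2.1]{Bar}. Let $\nu$ be the number of vertices within $100\delta$ of the identity, and put $C=2\nu$.

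A finite subgroup has an orbit of diameter at most $10\delta$. So either it preserves a horoball and is parabolic, or it has order at most $\nu$. A finite subgroup fixing two boundary points moves the points of a geodesic between them by at most $100\delta$. Such a geodesic meets the Cayley graph, so this subgroup also has order at most $\nu$.

Consider the stabilizers of parabolic points and of fixed pairs of loxodromic elements. The stabilizers of two different such objects have finite intersection, which therefore has order at most $C$. Hence an elementary subgroup of order greater than $C$ lies in exactly one such stabilizer $M$, and $M$ is its own normalizer.

We claim that a one-edged elementary splitting relative to the $P_i$ is $(2,C)$-acylindrical. If an arc is fixed by more than $C$ elements, all its edge groups lie in the same $M$. An element taking one of its edges to another normalizes $M$, so these edges lie in one $M$-orbit. Now $M$ fixes a vertex, since it is parabolic or contains an edge group with finite index. The edges of the arc are equidistant from that vertex, so there are at most two of them.

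Let $\cH$ consist of the conjugates of the $P_i$. As $\Aut(G,\cH)$ preserves elementary subgroups, Theorem \ref{main} leaves finitely many tracks to examine. Given generators of a subgroup $H$, search in parallel for a certificate that
\begin{enumerate}
\item $H$ is finite or is conjugate into some $P_i$;
\item $H$ contains a loxodromic $g$ with $[H:\langle g\rangle]<\infty$; or
\item $H$ contains two independent loxodromics.
\end{enumerate}
One of these holds. Since $\delta$ is known, loxodromic elements and independent pairs are certified by applying the local-to-global principle for quasigeodesics to high powers. So we can decide whether $H$ is elementary. If it is, we get a presentation of a virtually polycyclic subgroup containing $H$. (In case 2, the certificate makes membership in $\langle g\rangle$ decidable, so we can compute the finite quotient of $H$ by a normal subgroup $\langle g^j\rangle$.) Membership is decidable in virtually polycyclic groups.

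We can thus decide whether the group of a track is elementary and, if so, whether it equals the group of a complementary component. This decides whether the track gives a nontrivial elementary splitting.
\end{proof}

\subsection{Limits to improvement}

Exponential weight is unavoidable. The presentation $\langle x_0,\dots,x_m\mid x_{i+1}=x_i^2\rangle$ of $\Z$ has length $O(m)$, and a pattern resolving the action on a line crosses $x_m$ at least $2^m$ times. We have not determined the best exponent $a$.

\begin{prop}\label{example}
There is a finite 2-complex with torsion-free fundamental group that contains infinitely many pairwise inequivalent tracks with $2$-acylindrical dual trees.
\end{prop}

\begin{proof}
Let $Y$ be the product of a two-petalled rose and a circle, with a fixed linear triangulation, and let $G_0=\pi_1(Y)=F_2\times\Z$. Let $e$ be an edge in the circle direction. Glue a triangle $D$ to $e$ along one side, subdivide $D$ by coning from an interior vertex $y$, and attach a circle at $y$. The fundamental group is now $G_0*\Z$.

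Map $Y$ linearly to $S^1$, with degree $1$ on the petals and large degree $p$ on the circle. A generic fibre is a track that crosses $e$ and is a connected $p$-sheeted cover of the rose. Its group $K_p$ is the kernel of $G_0\to\Z$, and is free of rank $p+1$.

Take two very close fibres. They meet $e$ in close pairs of points. Join the points of one pair by an arc in $D$ passing around $y$, and continue all other points to the free sides of $D$. The result is a single separating track with group $K_p$. The side containing $y$ has group $K_p*\Z$. The other side has group $G_0$, because it bypasses the thin region between the fibres through $D$. So the track is dual to $G_0*_{K_p}(K_p*\Z)$. This splitting is $2$-acylindrical, as $K_p$ is malnormal in $K_p*\Z$. The edge groups for different $p$ are not isomorphic.
\end{proof}

\begin{prop}\label{ends}
No algorithm decides, from a finite presentation and a solution to the word problem, whether a group is one-ended.
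\end{prop}

\begin{proof}
Hall \cite{Hal} constructed a two-generator central extension of $\Z\wr\Z$, with explicit normal forms, whose kernel is free abelian on elements $c_1,c_2,\dots$. Let $H$ be its quotient by the relations $c_i^{m_i}=1$, imposed whenever the $i$th Turing machine halts after exactly $m_i\geq1$ steps. One decides whether $c_i^j=1$ by running that machine for $|j|$ steps. So the word problem in $H$ is solvable, and so is membership in $\langle c_i\rangle$, uniformly in $i$.

By \cite{BORS}, a finitely generated group with solvable word problem embeds quasi-isometrically in a finitely presented group with solvable word problem. Let $A_0$ be such an overgroup of $H$. Then $A=A_0\times\Z$ is one-ended, and membership in $\langle c_i\rangle$ is uniformly decidable in $A$. Hence the finitely presented doubles $G_i=A*_{\langle c_i\rangle}A$ have uniformly solvable word problem.

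If the $i$th machine halts, $G_i$ splits over a finite group. Otherwise $c_i$ has infinite order. In an action with finite edge groups, both copies of $A$ then fix the unique vertex fixed by $c_i$, so $G_i$ is one-ended by Stallings' theorem.
\end{proof}

\section{Placements and windows}\label{windows}

From now on, constants implied by $O(\cdot)$ depend only on $C$ and are computable from it.

\subsection{Minimal placements}

A \emph{placement} in a $G$-tree $T$ is an equivariant map $f$ from the vertices of $\tX$ to those of $T$ that is constant on each component of the preimage of $X_0$. One exists if the members of $\cH$ are elliptic. For an edge $e=vw$ put $f(e)=[f(v),f(w)]$, and let $|e|$ be the length of this arc. The \emph{weight} $|f|$ is the sum of $|e|$ over the orbits of edges.

The three sides of a triangle map to a tripod, which has a \emph{centre} and one \emph{leg} for each vertex. Extending $f$ over the triangles and pulling back midpoints of edges gives a pattern of weight $|f|$ missing $X_0$. Its dual tree maps equivariantly to $T$, edges going to edges \cite[\S2]{DS}.

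A placement in a $(\kappa,C)$-acylindrical tree $T$ is \emph{minimal} if there is no placement of smaller weight in a $(\kappa,C)$-acylindrical tree resolving some $T^\alpha$, $\alpha\in\Aut(G,\cH)$. By transitivity, the first assertion of Theorem \ref{main} follows from a bound on the weight of minimal placements. \emph{Fix a minimal placement $f$ in $T$.}

We will modify maps as follows. Let $Y$ be a $G$-set, and suppose that $\alpha\in\Aut(G)$ and $\tau\colon Y\to G$ satisfy
\begin{equation}\label{twist}
\tau(gy)\,g=\alpha(g)\,\tau(y).
\end{equation}
If $\phi\colon Y\to T$ is equivariant, then $y\mapsto\tau(y)\phi(y)$ is an equivariant map to $T^\alpha$. If $\tau$ is constant on an orbit of a subgroup $H$, then $\alpha$ is a conjugation on $H$.

\subsection{Windows and words}

For each vertex $v$ of $\tX$ attach a ray $\eta_v$ to $T$ at $f(v)$. The resulting $G$-tree $T^+$ is still $(\kappa,C)$-acylindrical, as the new edges have trivial stabilizers. The \emph{depth} of a point is its distance from $T$. An edge $e=vw$ determines the line $\ell_e=\eta_v\cup f(e)\cup\eta_w$.

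A \emph{window} is a pair $(e,J)$, where $J$ is an oriented arc of $\ell_e$ made of finitely many edges, at least one. A \emph{move} replaces a window $(e,J)$ by a window $(e',J)$, where $e\ne e'$ share a vertex $v$, and either they are sides of a triangle or $J\subset\eta_v$. The rays were added to obtain the following property.
\begin{quote}
$(*)$ For given $e,e'$ with a common vertex, the arcs $J$ admitting a move from $e$ to $e'$ are exactly the subarcs of a ray.
\end{quote}
That ray is $\ell_e\cap\ell_{e'}$ if $e,e'$ span a triangle, and $\eta_v$ otherwise.

A \emph{word} is an equivalence class of windows under moves. It has a well-defined arc, length, reverse and subwords. We only use words of length greater than $\kappa$, so their stabilizers have order at most $C$. Each such word consists of finitely many windows. Indeed, if $J$ contains an edge of $\eta_v$ then $e$ contains $v$, while the windows lying in $T$ form finitely many orbits.

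For an invariant function $\phi\geq0$ on a $G$-set with finite stabilizers, let $\sum^G\phi(y)$ denote the sum of $\phi(y)/|G_y|$ over orbit representatives. Such a sum can be computed fibre by fibre along an equivariant map to another such set.

Let $w$ be a word and $i,j\geq1$. Prolonging its windows by $i$ edges backwards, by $j$ edges forwards, or both, gives words called its left, right and two-sided extensions. The \emph{extension graph} $\Ext_{i,j}(w)$ is the finite bipartite graph whose vertices are the left and right extensions, and in which each two-sided extension is an edge joining its two truncations. Let $\rt_j(w)$ be the number of right extensions by $j$ edges, and for $s>\kappa$ put
\[q(s)=\gsum_{|w|=s}\big(\rt_1(w)-1\big).\]
This is finite, since only words whose arcs meet $T$ contribute.

\begin{lem}\label{convex}
We have $q(s)\leq2n$ for all $s$, and $q(s+1)\ne q(s)$ for at most $2nC$ values of $s$. If $q$ is constant on $[s,s+i+j-1]$, then $\Ext_{i,j}(w)$ is a tree for every word $w$ of length $s$.
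\end{lem}

\begin{proof}
By $(*)$, a move between two windows of $w$ prolongs arbitrarily far backwards or arbitrarily far forwards. So the two corresponding edges of $\Ext_{i,j}(w)$ share a vertex, and this graph is connected.

Extending one edge at a time gives
\begin{equation}\label{count}
\gsum_{|w|=s}\big(\rt_j(w)-1\big)=\sum_{t=0}^{j-1}q(s+t).
\end{equation}
The first Betti number of $\Ext_{i,j}(w)$ is $\sum_{w'}(\rt_j(w')-1)-(\rt_j(w)-1)$, where $w'$ runs over the left extensions. Therefore
\begin{equation}\label{betti}
\gsum_{|w|=s}b_1\big(\Ext_{i,j}(w)\big)=\sum_{t=0}^{j-1}\big(q(s+i+t)-q(s+t)\big).
\end{equation}
This proves the last assertion. With $i=j=1$ it shows that $q$ is nondecreasing and that each increase is at least $1/C$.

At most one right extension of a word by $j$ edges misses $T$. So the left side of \eqref{count} is at most the number of orbits of windows of length $s+j$ meeting $T$. Thus $j\,q(s)\leq2|f|+2n(s+j+1)$. Letting $j\to\infty$ gives $q(s)\leq2n$, and the bound on the number of increases follows.
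\end{proof}

\section{Bounding periodicity}\label{periodicity}

\begin{prop}\label{period}
There is a positive integer $E=2^{O(n)}$ with the following property. Let $g\in G$ be hyperbolic with translation length $p$, and let $J$ be an arc in its axis. If $(e,J)$ and $(ge,J)$ are windows of the same word, then $|J|\leq E(p+\kappa)$.
\end{prop}

The proof occupies this section. Let $L\subset T$ be the axis of $g$, oriented by $g$, and put
\[D=Cp+\kappa,\qquad z=g^{C!},\qquad \|z\|=C!\,p,\qquad\theta=2D+2\|z\|.\]
We may assume $|J|>\theta$.

\emph{Distinct translates of $L$ overlap in length at most $D$.} Indeed, suppose a translate $L'$ shares more than this with $L$. Let $g'$ be a conjugate of $g^{\pm1}$ with axis $L'$ that moves the overlap in the same direction as $g$. The elements $g^{-i}g'^{\,i}$, $0\leq i\leq C$, fix the first $\kappa+1$ edges of the overlap, so two of them agree. Then $g$ and $g'$ have a common nontrivial power, and $L=L'$.

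\emph{The element $z$ is central in the group preserving $L$ and its orientation.} Commutators in this group fix $L$ pointwise, so its conjugacy classes have at most $C$ elements. Hence $g^{C!}$ acts trivially on each of them.

\subsection{The splitting determined by the axis}

Call an edge $e'$ of $\tX$ \emph{$L'$-long}, for a translate $L'$ of $L$, if $|f(e')\cap L'|>\theta$. These overlaps are not nested, so they are linearly ordered along $f(e')$. Equivariantly mark one point of $e'$ for each, in that order. In a triangle, whenever $L'$ shares more than $\theta$ with the leg of a vertex $v$, join the $L'$-points of the two sides at $v$ by a chord.

Chords of different lines $L',L''$ do not cross. If both cut off $v$, then both overlaps begin in the leg of $v$, so they come in the same order on both sides. If they cut off $v$ and $w$ respectively, then $L'$ comes first on $vw$. Otherwise $L''$ would contain the part of $L'$ in the leg of $v$, which is longer than $D$. Also, a line runs along at most two legs, so all the $L'$-points of a triangle are connected by chords.

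The marked points and chords thus form an invariant embedded graph in $\tX$. Let $\lambda$ be its component containing the $L$-point of $e$, and let $\Lambda$ be the set of edges that $\lambda$ meets. Orient these edges in the direction of $L$. The stabilizer $A$ of $\lambda$ preserves $L$ and has finitely many orbits in $\Lambda$. Let $A^+\leq A$ be the subgroup preserving the orientation of $L$. The moves from $(e,J)$ to $(ge,J)$ all cross triangles, since $J\subset T$, and they involve only $L$-long edges. So $g\in A^+$.

A \emph{region} is a component of the subcomplex formed by the simplices with no edge in $\Lambda$. Inspecting a triangle shows that each component of $\tX\setminus\lambda$ contains exactly one region. Let $Q$ be the finite directed graph whose vertices are the $A^+$-orbits of regions and whose edges are the $A^+$-orbits in $\Lambda$.

\begin{lem}\label{balanced}
At each vertex of $Q$ the indegree equals the outdegree. Consequently each edge of $Q$ lies on a directed cycle.
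\end{lem}

\begin{proof}
Let $U$ be a region, with stabilizer $A_U$ in $A$. An element of $A_U\setminus A^+$ exchanges incoming and outgoing edges, so we may assume $A_U\leq A^+$.

As $\tX$ is simply connected, the components of our embedded graph and of its complement are the vertices of a bipartite $G$-tree. The edges at $\lambda$ correspond to the regions. For $h\in G$, label the $h$-translate of the edge leading from $\lambda$ towards $U$ by $hzh^{-1}$. This is well defined because $z$ centralizes $A_U$. Give reversed edges the inverse labels and all other edges the label $1$.

Let $\tau(y)$ be the product of the labels along the path from $\lambda$ to the vertex $y$. Then \eqref{twist} holds with $\alpha(h)=\tau(h\lambda)h$. This $\alpha$ is the Dehn twist by $z\in A$ about the chosen edge, so it is an automorphism. Evaluate $\tau$ at a vertex of $\tX$ through the complementary component containing it. Since the preimage of $X_0$ misses the embedded graph, $\alpha\in\Aut(G,\cH)$ and $f'(v)=\tau(v)f(v)$ is a placement in $T^\alpha$.

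The new length of an edge $e'=vw$ is $d(f(v),z_1\cdots z_kf(w))$. Here $z_i$ is the product of the two labels met at the $i$th marked point. It translates the corresponding line by some $t_i$ in the direction of $e'$, with $|t_i|\leq2\|z\|$. Trimming $D$ from both ends of each overlap, we find consecutive nonoverlapping arcs $[a_i,b_i]$ of length $2\|z\|$, one in each overlap. Then $d(a_i,z_ib_i)=2\|z\|+t_i$. The triangle inequality along
\[f(v),\ a_1,\ z_1b_1,\ z_1a_2,\ z_1z_2b_2,\ \dots,\ z_1\cdots z_kf(w)\]
bounds the new length by $|e'|+\sum t_i$.

Now sum over the orbits of edges. Each $A_U$-orbit of edges of $\Lambda$ with head in $U$ contributes $\|z\|$, and each with tail in $U$ contributes $-\|z\|$. So
\[|f'|\leq|f|+\|z\|\big(\operatorname{indeg}U-\operatorname{outdeg}U\big).\]
Using $z^{-1}$ reverses the sign. By minimality the two degrees agree.
\end{proof}

\subsection{A linear system}

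Identify $L$ with $\mathbb R$, and let $u(v)\in\Z$ be the projection of $f(v)$ to $L$. On an edge of $\Lambda$, the coboundary $du$ is the length of the overlap with $L$. On other edges $|du|\leq\theta$. For $h\in A^+$ we have $u(hv)=u(v)+t(h)$, where $t\colon A^+\to\Z$ has finite kernel and $t(g)=p$.

Call a triangle with a side in $\Lambda$ \emph{special} if $L$ runs along two of its legs, and \emph{ordinary} otherwise. In a special triangle, $L$ shares with some leg an arc that starts at the centre and is longer than $\theta/2\geq D$. For a given leg at most one translate of $L$ can do this. So there are at most $6n$ orbits of special triangles under $A^+$.

An ordinary triangle has exactly two sides in $\Lambda$. They have the same overlap with $L$, the same tail region and the same head region, and $du=0$ on the third side. Declare these two sides parallel, and extend this to an equivalence relation on $\Lambda$. Each class contains a side of a special triangle. Otherwise it would be all of $\Lambda$, and $e$ and $ge$ would have the same overlap with $L$. So the number $m$ of $A^+$-orbits of classes is at most $18n$.

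The values of $du$ on these orbits form a positive vector $x\in\Z^m$. Each special triangle gives a linear equation for $x$. Its integer coefficients have absolute sum at most $3$, and its constant term is at most $2\theta$ in absolute value. Decompose $x$ using the vertices and extreme rays of the polyhedron of nonnegative solutions. By Carath\'eodory's theorem and Cramer's rule,
\begin{equation}\label{rays}
x=x_0+\sum_{i=1}^{m'}\mu_ic_i,\qquad m'\leq m,\quad\mu_i\geq0,\quad x_0\geq0,\quad\|x_0\|_\infty\leq2m3^m\theta,
\end{equation}
where each $c_i$ is a nonzero nonnegative integer solution of the homogeneous system, with entries at most $3^m$. It remains to bound $\mu_i$.

Extended by zero off $\Lambda$, the vector $c_i$ is an $A^+$-invariant cocycle on $\tX$. Hence $c_i=du_i$, where $u_i$ is integer valued and constant on regions. Moreover $u_i(hv)=u_i(v)+t_i(h)$ for some homomorphism $t_i\colon A^+\to\Z$.

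By Lemma \ref{balanced} there is a simple directed cycle $\gamma$ in $Q$ with $c_i(\gamma)\geq1$. It uses each orbit of classes at most once. Lift it to edges $e_1,\dots,e_k$, with $k\leq m$, and $e_{k+1}=he_1$, with $h\in A^+$, so that the head of $e_j$ and the tail of $e_{j+1}$ lie in one region. Then $t_i(h)=c_i(\gamma)\geq1$. Since $\operatorname{Hom}(A^+,\Z)$ is infinite cyclic, we conclude that
\[|t(h)|\leq p\,c_i(\gamma)\qquad\text{and}\qquad\ker t=\ker t_i.\]
In particular the stabilizer in $A^+$ of any region preserves $u$, because it preserves $u_i$.

Let $Y$ be the union of the edges of $\Lambda$ and the closed triangles containing them. It is connected, and $\tX$ is the union of $Y$ and the regions. As $H_1(\tX)=0$, the Mayer--Vietoris sequence shows that $U\cap Y$ is a connected graph for each region $U$. The function $u$ descends to the quotient of this graph by the stabilizer of $U$ in $A^+$. In that quotient, $du$ is nonzero only on the at most $12n$ edges coming from special triangles. So $u$ varies by at most $12n\theta$ on $U\cap Y$. Therefore
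\[\mu_ic_i(\gamma)\leq x(\gamma)\leq|t(h)|+12mn\theta\leq p\,c_i(\gamma)+12mn\theta,\]
and $\mu_i\leq p+12mn\theta$. By \eqref{rays}, $|J|\leq\|x\|_\infty\leq2^{O(n)}\theta$. As $\theta=O(p+\kappa)$, Proposition \ref{period} follows.\qed

\section{A band complex whose leaves are trees}\label{bands}

In this section $\rho$ and $r$ are integers such that
\begin{equation}\label{scales}
\kappa<\rho<r,\qquad r\geq2E\kappa,\qquad q\text{ is constant on }[2\rho,2r].
\end{equation}

\subsection{The construction}

Let $R(i,j)$ be the directed graph whose vertices are the words of length $i+j$ and whose edges are the words of length $i+j+1$, each leading from its prefix to its suffix. Sending a vertex to the point at distance $i$ from the start of its arc defines an equivariant map $\pos\colon R(i,j)\to T^+$, which takes edges to edges. We keep only the part of $R(i,j)$ where $\pos$ has depth at most $r$, and we truncate the lines $\ell_e$ at depth $r$ as well. Each oriented $\ell_e$ traces a directed path in $R(i,j)$ on which $\pos$ is injective, and these paths cover the graph. Put
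\[\Omega=R(\rho,r),\qquad\Gamma=R(r,r)/\text{reversal},\qquad B=R(\rho,\rho)/\text{reversal}.\]
The map $R(r,r)\to\Gamma$ is a double cover, and deleting the first $r-\rho$ edges of a word gives a map $R(r,r)\to\Omega$. Let $Z$ be the double mapping cylinder of
\[\Gamma\longleftarrow R(r,r)\longrightarrow\Omega.\]
Thus $Z$ is an interval bundle over $\Gamma$ whose boundary is glued to $\Omega$. We call the intervals \emph{vertical}. The map $\pos$ extends to $Z$ and is constant on them. Each $\ell_e$ gives a strip $\ell_e\times[0,1]\to Z$, whose two sides are the paths traced in $\Omega$ by the two orientations of $\ell_e$.

For distinct vertices $x,y$ of $\ell_e$, let $e[x,y]$ be the following path in this strip. It starts above $x$ on the side oriented from $y$ to $x$, crosses the strip vertically, and follows the other side until it is above $y$. Orient the edges and triangles of $\tX$ equivariantly. We use two kinds of such paths.
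\begin{itemize}
\item For an edge $e=vw$, let $\hat e=e[x,y]$, where $x\in\eta_v$ and $y\in\eta_w$ have depth $\rho$. It leads from $\hat v$ to $\hat w$, where $\hat v\in\Omega$ is the word formed by the first $\rho+r$ edges of $\eta_v$, oriented outwards. This word does not depend on $e$.
\item For a triangle $v_1v_2v_3$ with sides $e_{ij}$, let $x_i$ be the point at distance $\rho$ from the centre towards the end of $\eta_{v_i}$. The \emph{relator loop} of the triangle is $e_{12}[x_1,x_2]\,e_{23}[x_2,x_3]\,e_{31}[x_3,x_1]$. It closes up because the windows running from the centre towards the end of $\eta_{v_i}$, on the two sides at $v_i$, differ by a move.
\end{itemize}

Truncating words also gives a map $\beta\colon Z\to B$ that is constant on vertical intervals. Its fibres are the \emph{leaves}.

\begin{lem}\label{simply}
The leaves are finite trees. Attaching a disc along each relator loop makes $Z$ simply connected.
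\end{lem}

\begin{proof}
The leaf over a vertex of $B$, or over an interior point of an edge, is $\Ext_{r-\rho,r-\rho}(w)$ for the corresponding word $w$ of length $2\rho$ or $2\rho+1$. It is a tree by Lemma \ref{convex}. So $Z$ is a graph of contractible spaces over $B$, and $\beta$ is a homotopy equivalence.

We can obtain $B$ from the disjoint union of the $\ell_e$ in two steps. First identify, for each $v$, the parts lying in $\eta_v$ at depth at least $\rho$. This gives a copy of the 1-skeleton $\tX^{(1)}$ with an arc attached at each vertex. Next, for each corner of each triangle, identify two paths that already have the same initial point. The second step consists of folds, so it is surjective on fundamental groups. Hence the map $\tX^{(1)}\to Z$, $e\mapsto\hat e$, is surjective on fundamental groups, and the boundaries of triangles normally generate $\pi_1(Z)$.

Finally, the strips of the two sides of a triangle at $v_i$ share their outward boundary path from $x_i$ to $\hat v_i$. So the image of the boundary of the triangle is freely homotopic, across the three strips, to its relator loop.
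\end{proof}

\subsection{Segments and bands}

Mark the vertices of $\Gamma$ that have valence at least $3$ or depth $r$, and those above which one of the paths $e[x,y]$ just chosen begins or ends. They cut $\Gamma$ into arcs, each of which is part of the path of some $\ell_e$. If an element of $G$ reverses such an arc, mark its midpoint too; this is a vertex since $T^+$ has no inversions. The interval bundle over one of the resulting arcs is a \emph{band}.

Mark the vertices of $\Omega$ that have valence at least $3$ or depth $r$, and the ends of the vertical intervals through marked vertices of $\Gamma$. They cut $\Omega$ into arcs called \emph{segments}.

This gives $Z$ an invariant cell structure. The vertices are the marked ones, the 1-cells are the segments and the halves of the marked vertical intervals, and the 2-cells are the bands. The stabilizer of a cell fixes it pointwise. In particular the edges of one segment, or of the arc of $\Gamma$ under one band, lie in distinct orbits. The \emph{multiplicity} of a segment, or of one of its edges, is the number of bands containing it. A band contains a segment at most once, so this is also the valence of the leaves along the segment.

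\begin{lem}\label{size}
There are integers $N=O(n)$ and $K_1=2^{O(n)}$, independent of $\rho$ and $r$, such that:
\begin{enumerate}
\item there are at most $N$ orbits of segments and at most $N$ orbits of bands;
\item a subpath of length $l$ of a path traced by some $\ell_e$ in $\Omega$ contains at most $N(2El/r+1)$ segments;
\item the boundary of a band contains at most $K_1$ segments.
\end{enumerate}
\end{lem}

\begin{proof}
In either graph, the sum of $(\text{valence}-2)$ over the orbits of branch vertices is at most $2C\max q\leq4nC$. The other markings add $O(n)$ orbits. This proves 1.

Suppose that two vertices at distance $p$, with $0<p<r$, on the path of $\ell_e$ in $\Omega$ lie in one orbit. Then $g(e,J)$ and $(e,J')$ belong to the same word, where $|J|=\rho+r$ and $J'$ is $J$ shifted by $p$ along $\ell_e$. So $g$ is hyperbolic with translation length $p$ and its axis contains $J'$. Proposition \ref{period} gives $r\leq E(p+\kappa)$, whence $p\geq r/2E$. This proves 2.

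The multiplicity of an edge of $\Omega$ is its number of left extensions by $r-\rho$ edges. By \eqref{count} applied to reversed words, the sum $\sum^G(\text{multiplicity}-1)$ over the edges of $\Omega$ is at most $2nr$. So at most $4nCr$ orbits of edges of $R(r,r)$ map to edges of multiplicity at least $2$. A side of a band is the image of a path in $R(r,r)$ whose edges lie in distinct orbits. It therefore contains at most $N$ segments of multiplicity $1$, and the rest of it consists of at most $N+1$ paths of total length at most $4nCr$. Now 3 follows from 2.
\end{proof}

\section{The quadratic case}\label{quadratic}

We will need to shorten by automorphisms of a surface that respect a homomorphism to a finite group. When that group is trivial, estimates of this kind are familiar from quadratic equations; see \cite{LM}.

Let $\Sigma$ be a compact connected surface, possibly nonorientable, which has nonempty boundary and is not a disc. Let $V$ consist of one point on each boundary circle, let $\Pi=\pi_1(\Sigma,V)$ be the fundamental groupoid, and let $c_0,\dots,c_k$ be the boundary loops. Triangulations have vertex set $V$ and need not be simplicial. Any two are related, up to isotopy, by diagonal flips \cite{Hat}.

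\begin{prop}\label{surface}
Let $\omega$ be a homomorphism from $\Pi$ to a group of order at most $C!$. Let $\Delta,\Delta'$ be triangulations with at most $m$ edges. Then there is an automorphism $\varphi$ of $\Pi$, fixing $V$ and every $c_i$, such that $\omega\varphi=\omega$ and $\varphi$ sends each edge of $\Delta$ to a product of at most $2^{m^{O(1)}}$ edges of $\Delta'$.
\end{prop}

\begin{proof}
Define the distance between two finite generating sets of $\Pi$ to be the least $\log_2l$ such that each element of either set has length at most $l$ in the other. This satisfies the triangle inequality and is invariant under automorphisms.

A \emph{frame} is a factorization $c_0=B_1\cdots B_s$ into \emph{blocks} of the forms $[a,b]$, $d^2$ and $t_ic_i^{\pm1}t_i^{-1}$. We require one \emph{boundary block} of the last form for each $i\geq1$, and that the letters $a,b,d,t_i$ together with $c_1,\dots,c_k$ freely generate $\Pi$. We regard a frame as the generating set made of these elements and $c_0$.

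\emph{Step 1: each triangulation is within $m^{O(1)}$ of a frame.} This is the cut-and-paste proof of the classification of surfaces. Delete edges until a single polygon remains. Its relation expresses $c_0$ as a word containing each other $c_i$ once and each remaining edge twice. Extract blocks one at a time by the substitutions
\begin{align*}
xUx&=d^2U^{-1},&&d=xU,\\
xU_1yU_2x^{-1}U_3y^{-1}&=U[a,b],&&U=U_3U_2U_1,\quad a=U^{-1}xU_1,\quad b=yU_2U_1.
\end{align*}
Move each new block forward, next to the earlier ones, by conjugating it. When neither substitution applies, an innermost pair $x,x^{-1}$ encloses a single $c_i^{\pm1}$, because every vertex carries exactly one boundary loop. This is a boundary block, which we move forward in the same way. There are $O(m)$ operations, each of distance $O(\log m)$, and there are at most $m$ blocks.

\emph{Step 2: sorting.} The \emph{colour} of a block records its form, including the sign, and the values of $\omega$ on its letters, including $c_i$. There are $O(1)$ colours, which we order. An \emph{exchange} replaces adjacent blocks $B,B'$ by $B',B'^{-1}BB'$. It has distance $O(1)$ and keeps the colour of the block that moves left.

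If the colours of a frame are not in nondecreasing order, take the first block whose colour is smaller than that of its predecessor. Move it left past all the larger colours before it. This lexicographically increases the vector that counts the blocks of each colour in the longest sorted initial part. There are $m^{O(1)}$ such vectors, so every frame is within $m^{O(1)}$ of a sorted one.

Choose a sorted frame $F'$ within $m^{O(1)}$ of $\Delta'$. Define the \emph{tag} of $c_i$ to be the colour of its block in $F'$. Refine the colours of boundary blocks, in all frames, by recording this tag, and order by colour first and tag second. There are still $O(1)$ refined colours, so the sorting argument applies to them. The frame $F'$ is sorted for them too.

\emph{Step 3: removing repetitions.} Join $\Delta$ to $\Delta'$ by flips. Steps 1 and 2 give a chain of frames sorted by refined colour, starting within $m^{O(1)}$ of $\Delta$ and ending at $F'$, with consecutive distances $m^{O(1)}$.

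Suppose two frames in the chain have the same sequence of refined colours. Matching their letters defines an automorphism of $\Pi$ that fixes $c_0$, permutes the other $c_i$ preserving tags, and preserves $\omega$. Apply it to the part of the chain starting at the later frame, so as to carry that frame to the earlier one, and delete the part in between. There are only $m^{O(1)}$ sorted sequences. After repeating this operation we therefore get a chain of length $m^{O(1)}$. Its last frame $F$ is within $m^{O(1)}$ of $\Delta$ and has the same sequence of refined colours as $F'$.

\emph{Step 4: restoring the indices.} In $F'$, and hence in $F$, the colour of every boundary block equals its tag. So the block of $c_i$ has the same colour in both frames. The orders of the indices thus differ only within runs of blocks of equal colour. Two adjacent blocks $B=t_ic_i^\epsilon t_i^{-1}$ and $B'$ of equal colour can be exchanged by replacing $t_i$ with $B'^{-1}t_ic_i^\epsilon$, which has the same value under $\omega$. After at most $m^2$ such exchanges, $F$ and $F'$ have the same colours and the same indices in the same order.

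The automorphism $\varphi$ matching $F$ to $F'$ now fixes every $c_i$ and preserves $\omega$. The distance from $\varphi\Delta$ to $\Delta'$ is at most $\operatorname{dist}(\Delta,F)+\operatorname{dist}(F',\Delta')=m^{O(1)}$.
\end{proof}

\section{Shortening}\label{shortening}

Lemma \ref{auto} below provides an integer $K_2=2^{n^{O(1)}}$ that depends only on $n$ and $C$. Put
\[K=K_1^NK_2+CN+n,\qquad M=7NEK^N.\]
By Lemma \ref{convex}, for some $0\leq j\leq2nC$ the numbers $\rho=(\kappa+1)M^j$ and $r=M\rho$ satisfy \eqref{scales}. Build $Z$ with these values.

There are at most $N$ orbits of segments. So for some $\delta\in\{2\rho,2\rho K,\dots,2\rho K^N\}$ no segment has length in $(\delta,K\delta]$. Call a segment \emph{short} if its length is at most $\delta$, and \emph{long} otherwise. Relator loops use only vertical edges and short segments.

\subsection{Collapsing free faces}

Suppose that a long segment has multiplicity $1$. It has the same stabilizer as its band, and that band contains no other translate of it. So removing the orbits of the open segment and the open band is an equivariant deformation retraction. Repeat this for as long as possible, which is at most $N$ times, and call the result $Z'$. It contains all vertices, vertical edges and short segments of $Z$. It becomes simply connected when the relator loops are filled in.

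\begin{lem}\label{two}
A long segment of $Z'$ lies in no band of $Z'$, or in exactly two. In the second case the segment and both bands have the same stabilizer.
\end{lem}

\begin{proof}
Consider the components of the leaves of $Z'$ over midpoints of edges of $B$. They are finite trees whose vertices correspond to edges of $\Omega$. Vertices of valence $1$ lie in short segments, so they form at most $N\delta$ orbits.

Call a vertex bad if it has valence at least $3$, or if it has valence $2$ and an element of its stabilizer swaps its two edges. A vertex of the second kind is the only point of its tree fixed by that element, so it is the centre of the tree. Thus each tree has no more bad vertices than vertices of valence $1$. Summing with $\sum^G$, there are at most $CN\delta$ orbits of bad vertices.

If one edge of a long segment were bad, all would be, and they lie in more than $K\delta\geq CN\delta$ distinct orbits. The lemma follows, since the stabilizer of a band fixes it pointwise.
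\end{proof}

Call the long segments of these two kinds \emph{naked} and \emph{quadratic}.

\subsection{Shortening the quadratic segments}

For a vertex $y$ of $Z$, let $\phi(y)$ be the vertex of $T$ nearest to $\pos(y)$. Then $\phi(\hat v)=f(v)$.

\begin{lem}\label{auto}
There are $\alpha\in\Aut(G)$ and a map $\tau$ from the vertices of $Z$ to $G$, satisfying \eqref{twist}, with the following properties. If $y,y'$ are the ends of a quadratic segment, then
\[d\big(\tau(y)\phi(y),\tau(y')\phi(y')\big)\leq K_2\delta,\qquad\text{where }K_2=2^{n^{O(1)}}.\]
If they are the ends of any other 1-cell of $Z'$, then $\tau(y)=\tau(y')$.
\end{lem}

\begin{proof}
Choose representatives $y_i$ of the orbits of vertices. Let $\cG$ be the groupoid of triples $(i,g,j)$, $g\in G$, with $(i,g,j)(j,g',l)=(i,gg',l)$. For each orbit of 1-cells of $Z'$ choose a representative leading from some $y_i$ to some $gy_j$, and associate to it the element $(i,g,j)$.

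We use the standard presentation for an action on a simply connected 2-complex \cite{Bro}, in groupoid form. It says that $\cG$ is generated by these elements and the vertex groups $(i,G_{y_i},i)$, with two kinds of further relations. The generator of a 1-cell conjugates the copy of its stabilizer at one end to the copy at the other, by the prescribed isomorphism. Also, each orbit of bands or relator loops contributes its boundary word.

For each orbit of bands containing a quadratic segment, write the boundary word as $x_1u_1\cdots x_su_s$. Here the $x_i^{\pm1}$ are generators for quadratic segments, and the $u_i$ are possibly empty words in the other generators. Take a polygon with $2s$ sides spelling this word. By Lemma \ref{two} each quadratic generator labels exactly two sides in all. Gluing these in pairs gives a compact surface whose boundary consists of the $u$-sides.

Let $\Sigma$ be a component, and let $\Pi'$ be its fundamental groupoid based at the corners of the polygons. Reading labels defines a homomorphism $\Psi\colon\Pi'\to\cG$. Each corner carries a copy of the stabilizer of the adjacent quadratic segment. The label of each side conjugates the group at one of its ends to the group at the other. For a $u$-side this holds because both are copies of the stabilizer of the band. Identifying all these groups with one group $F$, where $|F|\leq C$, we get a homomorphism $\omega\colon\Pi'\to\Aut(F)$.

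The vertical intervals over midpoints of edges of $T^+$ form a properly embedded 1-manifold $\cB\subset\Sigma$. Paths in $\Sigma$ lift to $Z'$ band by band, and this has two consequences. First, $\cB$ has no closed curve, since the leaves are finite trees. Its arcs end on short segments, so their number $b$ is at most $NK_1\delta$. Second, if $\gamma\in\Pi'$ is represented by a path crossing $\cB$ at most $l$ times and $\Psi(\gamma)=(i,g,j)$, then
\begin{equation}\label{cross}
d\big(\phi(y_i),g\phi(y_j)\big)\leq l.
\end{equation}

If $\Sigma$ is a disc, let $\varphi$ be the identity of $\Pi'$. Each $x$-side is then homotopic to a boundary arc, which crosses $\cB$ at most $2b$ times.

Otherwise let $V$ consist of one corner on each boundary circle. Slide the ends of the $x$-sides along the boundary to $V$, discard trivial and repeated arcs, and complete the rest to a triangulation $\Delta$. Do the same with the arcs of $\cB$ to get $\Delta'$. Both have $O(N)$ edges, since at most $N$ arcs cut $\Sigma$ into discs. Undoing the slide of the $2b$ ends of $\cB$ shows that each edge of $\Delta'$ is represented by a path crossing $\cB$ at most $4b$ times. Take $\varphi$ from Proposition \ref{surface}, and extend it to $\Pi'$ by fixing boundary paths. Each $x$-side is a product of two boundary arcs and at most one edge of $\Delta$. So its image under $\varphi$ has a representative crossing $\cB$ at most $4b(2^{N^{O(1)}}+1)\leq K_2\delta$ times. This defines $K_2$.

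Doing this in every component, define $\Phi\colon\cG\to\cG$ by $\Phi(x)=\Psi\varphi(x)$ on the quadratic generators and by the identity on the others. The conjugation relations are preserved because $\omega\varphi=\omega$. The relations of the polygons are preserved because $\Phi\Psi=\Psi\varphi$ on every side. No other relation involves a quadratic generator. The same construction with $\varphi^{-1}$ gives an inverse, so $\Phi$ is an automorphism fixing all objects. It therefore has the form
\[\Phi(i,g,j)=(i,\,k_i^{-1}\alpha(g)k_j,\,j),\qquad\alpha\in\Aut(G),\quad k_i\in G.\]
Put $\tau(gy_i)=\alpha(g)k_ig^{-1}$. This is well defined because $\Phi$ fixes the vertex groups, and it satisfies \eqref{twist}. If $\Phi$ fixes $(i,g,j)$, then $\tau(y_i)=\tau(gy_j)$. For a quadratic generator $(i,g,j)$, the distance to be estimated is $d(\phi(y_i),k_i^{-1}\alpha(g)k_j\phi(y_j))$, which is at most $K_2\delta$ by \eqref{cross}.
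\end{proof}

\subsection{Shortening the naked segments}

Naked segments lie in no band and no relator loop. By simple connectivity, they are the edges of a $G$-tree whose vertices are the components $W$ of their complement in $Z'$. Take one copy $\{W\}\times T$ of $T$ for each component, with the action $g(W,x)=(gW,\alpha(g)x)$. For a vertex $y\in W$ put
\[\phi'(y)=\big(W,\tau(y)\phi(y)\big).\]
For each naked segment, with ends $y,y'$, add a single edge from $\phi'(y)$ to $\phi'(y')$. This gives a $G$-tree $T'$, and $\phi'$ is equivariant.

The stabilizer of a new edge stabilizes a word, so it has order at most $C$. An arc containing no new edge lies in a copy of $T$. Hence $T'$ is $(\kappa,C)$-acylindrical.

We may assume that $T$ has an edge, since otherwise $|f|=0$. The stabilizer of a naked segment fixes an edge of $T^+$, and hence an edge of $T$. By \eqref{twist}, $\alpha$ is a conjugation on this stabilizer, so it also fixes an edge of $T^\alpha$. Thus $T'$ resolves $T^\alpha$.

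Define the \emph{new length} of a 1-cell of $Z$ to be the distance between the $\phi'$-images of its ends. Vertical edges have new length $0$, and short segments are no longer than before. Naked segments have new length $1$, and quadratic segments at most $K_2\delta$. Now restore the collapsed segments in reverse order. The new length of each is at most the sum of the new lengths of the other segments of its band. By Lemma \ref{size}, it follows that
\begin{equation}\label{new}
\text{every long segment of $Z$ has new length at most }K_1^NK_2\delta.
\end{equation}

\subsection{The proof of Theorem \ref{main}}

Put $f'(v)=\phi'(\hat v)$. If $e=vw$ lies over $X_0$, then $\hat e$ runs in $\Omega$ for length $2\rho\leq\delta$, so it uses no long segment. Hence $\tau(\hat v)=\tau(\hat w)$ and $f'(v)=f'(w)$. So $\alpha\in\Aut(G,\cH)$, and $f'$ is a placement in $T'$.

For every edge $e$, the segments of $\hat e$ have total length $|e|+2\rho$. Suppose that $|e|\geq r$ for some $e$. By part 2 of Lemma \ref{size}, $\hat e$ contains a segment of length at least
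\[\frac{r}{3NE}>2\rho K^N\geq\delta.\]
This segment is long, so its length exceeds $K\delta$. No segment has become longer, and so \eqref{new} gives
\[|f'|\leq|f|+2\rho n-(K-K_1^NK_2)\delta<|f|.\]
This contradicts minimality. Therefore $|e|<r$ for all $e$, and
\[|f|\leq nr\leq n(\kappa+1)M^{2nC+1}\leq(\kappa+1)2^{n^a}\]
for some $a$ computable from $C$. This proves the first assertion.

For the second, choose $f$ of least weight among the placements in the trees $T^\alpha$, $\alpha\in\Aut(G,\cH)$. Minimality was used twice. In Lemma \ref{balanced} the competing placement already lies in such a tree. In the argument just given, collapsing the copies of $T$ in $T'$ yields a tree relative to $\cH$ with edge groups of order at most $C$. By hypothesis $G$ fixes a vertex of it, so $G$ preserves one copy, which is isomorphic to $T^\alpha$. Composing $f'$ with the projection to that copy does not increase its weight, and we reach the same contradiction. So the same bound holds for $f$, and the dual tree of its pattern maps to the twisted tree with edges going to edges.\qed

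\begin{thebibliography}{99}\small
\bibitem{Bar} B. Barrett, Computing JSJ decompositions of hyperbolic groups, \emph{J. Topol.} 11 (2018).
\bibitem{tree} V. Berth\'e, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer and G. Rindone, Acyclic, connected and tree sets, \emph{Monatsh. Math.} 176 (2015).
\bibitem{BF} M. Bestvina and M. Feighn, Stable actions of groups on real trees, \emph{Invent. Math.} 121 (1995).
\bibitem{BORS} J.-C. Birget, A. Yu. Olshanskii, E. Rips and M. Sapir, Isoperimetric functions of groups and computational complexity of the word problem, \emph{Ann. of Math.} 156 (2002).
\bibitem{Bro} K. S. Brown, Presentations for groups acting on simply-connected complexes, \emph{J. Pure Appl. Algebra} 32 (1984).
\bibitem{Cas} J. Cassaigne, Complexit\'e et facteurs sp\'eciaux, \emph{Bull. Belg. Math. Soc.} 4 (1997).
\bibitem{Dah} F. Dahmani, Finding relative hyperbolic structures, \emph{Bull. Lond. Math. Soc.} 40 (2008).
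\bibitem{DG} F. Dahmani and D. Groves, Detecting free splittings in relatively hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 360 (2008).
\bibitem{DT} F. Dahmani and N. Touikan, Deciding isomorphy using Dehn fillings, the splitting case, \emph{Invent. Math.} 215 (2019).
\bibitem{Del} T. Delzant, Sur l'accessibilit\'e acylindrique des groupes de pr\'esentation finie, \emph{Ann. Inst. Fourier} 49 (1999).
\bibitem{DS} M. Dunwoody and M. Sageev, JSJ-splittings for finitely presented groups over slender groups, \emph{Invent. Math.} 135 (1999).
\bibitem{Gab} D. Gaboriau, G\'en\'erateurs ind\'ependants pour les syst\`emes d'isom\'etries de dimension un, \emph{Ann. Inst. Fourier} 47 (1997).
\bibitem{GM} D. Groves and J. F. Manning, Dehn filling in relatively hyperbolic groups, \emph{Israel J. Math.} 168 (2008).
\bibitem{GW} D. Groves and H. Wilton, Enumerating limit groups, \emph{Groups Geom. Dyn.} 3 (2009).
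\bibitem{Hal} P. Hall, Finiteness conditions for soluble groups, \emph{Proc. London Math. Soc.} 4 (1954).
\bibitem{Hat} A. Hatcher, On triangulations of surfaces, \emph{Topology Appl.} 40 (1991).
\bibitem{KP} A. Ko\'scielski and L. Pacholski, Complexity of Makanin's algorithm, \emph{J. ACM} 43 (1996).
\bibitem{LM} I. Lysenok and A. Myasnikov, A polynomial bound on solutions of quadratic equations in free groups, arXiv:1107.1707.
\bibitem{RS} E. Rips and Z. Sela, Structure and rigidity in hyperbolic groups I, \emph{Geom. Funct. Anal.} 4 (1994).
\bibitem{Sel} Z. Sela, Acylindrical accessibility for groups, \emph{Invent. Math.} 129 (1997).
\bibitem{Tou} N. Touikan, Detecting geometric splittings in finitely presented groups, \emph{Trans. Amer. Math. Soc.} 370 (2018), 5635--5704. Statements are quoted from arXiv:0906.3902.
\bibitem{Wei} R. Weidmann, On accessibility of finitely generated groups, \emph{Q. J. Math.} 63 (2012).
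\end{thebibliography}

\end{document}
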